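\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hd}{\mathcal{H}_\delta}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Dimer heights on isoradial double graphs:\\ a proof by commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An isoradial double graph is the superposition of an isoradial graph and its dual. We give a short proof of Li's theorem that the dimer height function on such graphs, in a simply connected domain, converges to the Gaussian free field. Every cumulant, including the variance, is asymptotically the trace of a product of at least three operators. An energy estimate suffices to pass to the limit in such traces, and the Leibniz rule evaluates the limits. No pointwise estimate of the inverse Kasteleyn matrix is used, and no regularity of the boundary is needed.
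\end{abstract}

\section{Introduction}

The scaling limit of a critical planar lattice model is expected to be conformally invariant and to forget the lattice. The dimer model, a random perfect matching of a graph, was among the first models for which conformal invariance was proved. A matching of a planar bipartite graph is encoded by a height function on the faces, and Kenyon \cite{K00,K01} showed that on Temperleyan domains of the square grid its fluctuations converge to the Gaussian free field (GFF).

Isoradial graphs, with the critical weights of \cite{K02}, allow one to test independence of the lattice. De Tili\`ere \cite{dT} obtained the GFF in the whole plane, and Li \cite{Li} obtained it for double graphs in Jordan domains with a straight boundary piece. Li's proof follows Kenyon's. It finds the pointwise limit of the inverse Kasteleyn matrix $K^{-1}$, using the expansion of the discrete Green's function \cite{K02} and the regularity theory of \cite{CS}. It then sums determinants along paths, discards oscillating terms, evaluates a Cauchy determinant, and estimates the moments at coinciding points. Limits of $K^{-1}$ also underlie the recent works \cite{BMR,CD}.

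Two other routes are known. Berestycki, Laslier and Ray \cite{BLR} proved a far more general theorem, which in particular removes the straight piece, by means of the scaling limit of spanning trees, imaginary geometry and a multiscale coupling. Chelkak, Laslier and Russkikh \cite[Theorem 1.4]{CLR} avoid identifying the limit of $K^{-1}$. They use a regularity theory on t-embeddings, and take as hypotheses pointwise bounds on $K^{-1}$ and the decay of correlations at the boundary.

In this paper we prove the theorem from Kasteleyn's formula and textbook analysis alone. The terms in the statement are defined in Section \ref{bg}.

\begin{theorem}\label{main}
Let $\Omega\subset\C$ be a bounded simply connected domain and let $\theta_0>0$. Let $\G_\delta$ be isoradial graphs of radius $\delta$ with half-angles in $[\theta_0,\frac\pi2-\theta_0]$. Let $\G_{\Omega,\delta}$ consist of finitely many closed faces of $\G_\delta$, whose union $P_\delta$ is connected and simply connected. Assume that each compact subset of $\Omega$ lies in $P_\delta$ for small $\delta$, and that $\operatorname{dist}(z,\C\setminus P_\delta)\to0$ for each $z\in\partial\Omega$. Let $h_\delta$ be the centered height function of the critical dimer model on the double graph $\G^D_{\Omega,\delta}$, with an arbitrary boundary vertex $b_0$ of $\G_{\Omega,\delta}$ removed.

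Then $h_\delta$ converges to the conformally invariant field $\pi^{-1/2}\mathcal F$, where $\mathcal F$ is the GFF in $\Omega$ with zero boundary values. Namely, for every real $\psi\in C_0^\infty(\Omega)$, both
\[
\int h_\delta\,\psi\qquad\text{and}\qquad \sum_\sigma h_\delta(\sigma)\,\psi(z_\sigma)\,|\sigma|
\]
converge in distribution, with all moments, to $\pi^{-1/2}\mathcal F(\psi)$ as $\delta\to0$. Here $\sigma$ runs over the bounded faces of $\G^D_{\Omega,\delta}$, $z_\sigma$ is any point of $\sigma$, and $|\sigma|$ is its area.
\end{theorem}

Joint convergence for several test functions follows by linearity. The main theorem of \cite{Li} is the case where $\Omega$ is a Jordan domain, $P_\delta$ is the union of all faces inside $\Omega$, and $b_0$ approaches a straight piece of the boundary. The angle bound and the simple connectivity of $P_\delta$ are standing assumptions there \cite[Section 3.1]{Li}. Our constant $\pi^{-1/2}$ agrees with \cite{K01,CLR} for unit height jumps; the arXiv text of \cite{Li} prints $\frac1{2\sqrt\pi}$ in its last section. The pointwise limits that \cite{Li} obtains as intermediate steps are neither used nor reproved here.

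The proof rests on three observations. First, the cumulants of $\int h_\delta\psi$ are traces of products of operators $T$, each of which is $K^{-1}$ times a local matrix, and the energy identity bounds $T$ from $L^2$ to $H^1$. In two dimensions this makes the trace of \emph{three or more} factors continuous under weak convergence. Second, although the variance involves only two factors, an exact gauge identity rewrites it with three. Third, the limiting operator satisfies $[g,T]=T^2$ for a smooth function $g$, and this relation computes the traces.

Several ingredients are borrowed. The closest work in method is that of Dub\'edat \cite{Du}, who studies heights in the plane and on the torus through determinants of perturbed Kasteleyn matrices, using expansions of their inverses near the diagonal. The function $g$ generates the chiral gauge transformation familiar from bosonization; see \cite{Pow} for a physics derivation of the dimer height field in this way. Lattice gauge invariance is exploited through Ward identities in \cite{GMT}, and central limit theorems are derived from traces in \cite{So,BD}. The energy identity is the factorization of the Laplacian in \cite{K02,Li}, which we reprove. Energy methods for difference equations go back to \cite{CFL}, see also \cite{Sk}, and Lemma \ref{root} is a variant of the Courant--Lebesgue lemma. What we add is the reduction to traces of at least three factors, which removes the need for any pointwise information.

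\section{Background}\label{bg}

Throughout, $C$ denotes constants independent of $\delta$, and $\delta$ is small. We write $z=x+iy$ and $D=\partial_x+i\partial_y$, and $\D$ is the unit disk.

\subsection{Isoradial graphs}

Each face of $\G_\delta$ is inscribed in a circle of radius $\delta$ and is identified with the center of that circle. Each edge is identified with its midpoint $w$. The two endpoints of $w$ and the two faces adjacent to $w$ span a rhombus of side $\delta$, and these rhombi tile the plane. We write $b\sim w$ if $b$ is a vertex of this rhombus, and $2\theta_{wb}$ for the angle at $b$. The $\theta_{wb}$ are the half-angles. By the angle bound, all degrees are bounded and all edge lengths are comparable to $\delta$.

\subsection{Dimer model}

Let $V,W,F$ be the sets of vertices, edges and bounded faces of $\G_{\Omega,\delta}$. The double graph $\G^D_{\Omega,\delta}$ has white vertices $W$, black vertices $B=(V\setminus\{b_0\})\cup F$, and a straight edge $wb$ whenever $b\sim w$. Euler's formula gives $|B|=|W|$. A perfect matching $M$ is chosen with probability proportional to $\prod_{wb\in M}2\sin\theta_{wb}$.

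For a real function $c$ on the edges of the double graph, define $W\times B$ matrices by
\[
K(w,b)=\delta\sin\theta_{wb}\,\frac{b-w}{|b-w|},\qquad K[c](w,b)=c(wb)K(w,b)\qquad(b\sim w),
\]
with all other entries zero. The bounded faces of the double graph are quadrilaterals $vwfw'$ with right angles at $w$ and $w'$, so the alternating product of $K$ around each of them is negative. By Kasteleyn's theorem \cite[Section 3]{K09}, all matchings then contribute to $\det K$ with the same phase. We will see in Lemma \ref{energy} that $\det K\ne0$. Hence matchings exist, and
\begin{equation}\label{kast}
\E\exp\Big(t\sum_{e\in M}c(e)\Big)=\det\big(K^{-1}K[e^{tc}]\big).
\end{equation}

\subsection{Height function}

The centered height function $h_\delta$ is constant on each face of the double graph and vanishes on the outer face. Its value on the left of an edge $e$, directed from white to black, exceeds its value on the right by $\mathbf 1_{e\in M}-\mathbb P(e\in M)$. This is consistent because the latter flow is divergence-free. If $\omega$ is a smooth $1$-form near $P_\delta$, Stokes' theorem on each face gives
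\begin{equation}\label{stokes}
\int h_\delta\,d\omega=\sum_{e\in M}c(e)-\E\sum_{e\in M}c(e),\qquad\text{where } c(wb)=\int_w^b\omega .
\end{equation}

\subsection{Traces}

We regard $L^2=L^2(\D;\C)$ and $H^1=H^1(\D;\C)$ as \emph{real} Hilbert spaces, and operators and traces are real. Let $\|A\|_3$ be the $\ell^3$ norm of the singular values of $A$. Composing $A$ with a bounded operator $R$ multiplies this norm by at most $\|R\|$. If $k\ge3$ and all $\|A_j\|_3$ are finite, then $A_1\cdots A_k$ is of trace class, and H\"older's inequality \cite[Chapter 2]{Si} gives
\begin{equation}\label{holder}
|\tr A_1\cdots A_k|\le\|A_1\|_3\cdots\|A_k\|_3 .
\end{equation}
The inclusion $J:H^1\to L^2$ has $\|J\|_3<\infty$. Indeed, by Sobolev extension it factors through the same inclusion on a torus, whose singular values are comparable to $(1+|n|)^{-1}$, $n\in\mathbb Z^2$.

\begin{lemma}\label{cont}
Let $k\ge3$. For $1\le j\le k$, let $R_{j,\delta}:L^2\to H^1$ be uniformly bounded operators converging to $R_j$ in the weak operator topology. Then $\tr(JR_{1,\delta}\cdots JR_{k,\delta})\to\tr(JR_1\cdots JR_k)$.
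\end{lemma}

\begin{proof}
Replace $J$ by an operator $J'$ of finite rank with $\|J-J'\|_3<\epsilon$. By (\ref{holder}), all the traces change by at most $C\epsilon$. The new trace is a fixed polynomial in finitely many matrix elements of the $R_{j,\delta}$, and these converge.
\end{proof}

An operator $A$ on $L^2$ is the sum of its complex-linear part $A'=\frac12(A-iAi)$ and an antilinear part. If $A$ is of trace class and $A'$ has an integral kernel that is continuous on $\overline\D\times\overline\D$, then
\begin{equation}\label{diag}
\tr A=2\Re\int_\D A'(z,z).
\end{equation}
Indeed, $\tr A=\tr A'$ is twice the real part of the complex trace of $A'$. The latter is the limit of the complex traces of $E_nA'E_n$, where $E_n$ averages over the parts of a partition of mesh $1/n$, and these tend to the integral.

\subsection{Gaussian free field}

Let $G_\Omega(z,z')=-\frac1{2\pi}\log|z-z'|+O(1)$ be the Dirichlet Green's function of $\Omega$. The GFF is the centered Gaussian field, linear in $\psi$, with
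\[
\E\,\mathcal F(\psi)^2=\iint G_\Omega(z,z')\psi(z)\psi(z').
\]
It is conformally invariant because $G_\Omega$ is.

\section{Convergence of the inverse Kasteleyn operator}

In this section we transplant the graph to the unit disk, and show that $K^{-1}$ converges weakly to an inverse of $D$.

\subsection{Discrete approximation}

Call the midpoints of the sides of the rhombi \emph{corners}. For an edge $w$ of $\G_\delta$, let $Q_w$ be the rectangle spanned by the four corners on its rhombus. For a vertex or face $b$ of $\G_\delta$, let $\widehat Q_b$ be the dual or primal face around $b$, and let $Q_b$ be its image under the homothety with center $b$ and ratio $\frac12$. The \emph{cells} $Q_w$ and $Q_b$ tile the plane. If $b\sim w$, then $Q_b$ and $Q_w$ share a side of length $|K(w,b)|=\delta\sin\theta_{wb}$, which is perpendicular to $wb$ and has the same midpoint.

Let $\Omega_\delta$ be the interior of the union of the cells of $V\cup W\cup F$. At each corner the cells of this union are consecutive, so the union is a surface with boundary. It deformation retracts onto $P_\delta$. Hence $\Omega_\delta$ is a Jordan polygon containing $P_\delta$. It contains no center of a face outside $F$, so $\Omega_\delta\to\Omega$ in the sense of Carath\'eodory.

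Fix $o\in\Omega$, and let $\phi_\delta:\Omega_\delta\to\D$ be the conformal map with $\phi_\delta(o)=0$ and $\phi_\delta(b_0)>0$. It suffices to prove Theorem \ref{main} along a subsequence of any given sequence $\delta\to0$. By the kernel theorem \cite[Theorem 1.8]{Pom}, we may therefore assume that $\phi_\delta\to\phi$ and $\phi_\delta^{-1}\to\phi^{-1}$ locally uniformly, for a conformal map $\phi:\Omega\to\D$. Since $b_0$ leaves every compact subset of $\Omega$, we have $\phi_\delta(b_0)\to1$.

For $b\in V\cup F$, let $\rho(b)$ be the square root of the area of $\phi_\delta(Q_b)$. Then
\begin{equation}\label{rho}
\sum_b\rho(b)^2\le\pi,\qquad \max_b\rho(b)\to0,\qquad \operatorname{length}\phi_\delta(wb)\le C\rho(b)\quad(w\in W,\ b\sim w).
\end{equation}
The first claim is clear. The second holds because, for fixed $\epsilon>0$, the part of $\phi_\delta(Q_b)$ in $\{|z|\le1-\epsilon\}$ has area $O(\delta^2)$. For the third, note that the $\delta/C$-neighborhood of $wb$ lies in $\Omega_\delta$. By Koebe's distortion theorem, $|\phi_\delta'|$ is comparable to $|\phi_\delta'(b)|$ on the $\delta/(2C)$-neighborhood, so the length is at most $C\delta|\phi'_\delta(b)|\le C\rho(b)$.

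\subsection{Dirichlet energy}

Let $\Hd$ be the real space of functions $\Psi:B\to\C$ that are real on $V$ and imaginary on $F$, with the norm $\|\Psi\|^2=\sum_b\rho(b)^2|\Psi(b)|^2$. Write $\Psi=u$ on $V$ and $\Psi=iu^*$ on $F$, and set $\Psi=0$ at $b_0$ and at the faces outside $F$.

We interpolate $\Psi$ on each cell of $\Omega_\delta$ as follows. The corner between a vertex $v$ and a face $f$ receives the value $u(v)+iu^*(f)$. The center of the cell receives the mean of its corner values. We extend affinely to the triangles joining the center to the sides. Let $I\Psi\in H^1$ be the resulting function composed with $\phi_\delta^{-1}$. All corners on $\partial\Omega_\delta$ have $f\notin F$, so
\[
\Im I\Psi\in H^1_0(\D).
\]
Conversely, define $\Pi:L^2\to\Hd$ by taking $u(v)$ to be the mean of the real part over $\phi_\delta(Q_v)$, and $u^*(f)$ the mean of the imaginary part over $\phi_\delta(Q_f)$. Then $\|\Pi\|\le1$. The interpolation has constant real part on $Q_v$ and constant imaginary part on $Q_f$, so $\Pi JI$ is the identity of $\Hd$.

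\begin{lemma}\label{energy}
For $\Psi\in\Hd$ we have $\int_\D|\nabla I\Psi|^2\le C\delta^{-2}\sum_w|K\Psi(w)|^2$. The matrix $K$ is invertible, and for every real edge function $c$ the matrix
\[
T[c]=K^{-1}K[c]
\]
maps $\Hd$ to itself.
\end{lemma}

\begin{proof}
Orient $w\in W$ from one endpoint $v_-$ to the other $v_+$, with unit direction $\tau_w$, left face $f_+$ and right face $f_-$. Put $\theta_w=\theta_{wv_\pm}$, $[u]_w=u(v_+)-u(v_-)$ and $[u^*]_w=u^*(f_+)-u^*(f_-)$. Then
\begin{equation}\label{cr}
K\Psi(w)=\delta\tau_w\big(\sin\theta_w\,[u]_w-\cos\theta_w\,[u^*]_w\big).
\end{equation}
We have $\sum_w[u]_w[u^*]_w=0$, because the coefficient of $u^*(f)$, $f\in F$, is the total increment of $u$ around $f$. Hence
\[
\sum_w\frac{|K\Psi(w)|^2}{\delta^2\sin\theta_w\cos\theta_w}=\sum_w\big(\tan\theta_w\,[u]_w^2+\cot\theta_w\,[u^*]_w^2\big).
\]
The values at adjacent corners differ by $0$, $\pm[u]_w$ or $\pm i[u^*]_w$ for a neighboring $w\in W$, and the angles of our triangles are bounded below. So the Dirichlet integral of the interpolation is at most $C$ times the right side. As this integral is conformally invariant, the inequality follows.

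If $K\Psi=0$, then $u$ and $u^*$ are constant, hence zero. Thus $K$ maps $\Hd$ injectively into $\prod_w\tau_w\mathbb R$, and bijectively since $|B|=|W|$. Finally, $K[c]$ maps $\Hd$ into the same space.
\end{proof}

A real basis of $\Hd$ is a complex basis of $\C^B$, so traces and determinants of the matrices $T[c]$ and their products may be computed on $\Hd$.

\subsection{Near the removed vertex}

Fix $r\in(0,\frac14)$, on which constants may depend, and put $r_\delta=1-\phi_\delta(b_0)\to0$. The next lemma puts the condition $u(b_0)=0$ in a form that survives weak limits.

\begin{lemma}\label{root}
Let $\Psi\in\Hd$ satisfy $K\Psi(w)=0$ whenever $|\phi_\delta(w)-1|<2r$. Then
\begin{equation}\label{hardy}
\int_{\D\cap\{r_\delta<|z-1|<r\}}\frac{(\Re I\Psi)^2}{|z-1|^2}\le\pi^2\int_\D|\nabla I\Psi|^2,\qquad \|I\Psi\|_{H^1}^2\le C\int_\D|\nabla I\Psi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
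Let $v\in V$ satisfy $|\phi_\delta(v)-1|<r$; we allow $v=b_0$. Orient the edges $w\in W$ at $v$ away from $v$. By (\ref{rho}), $K\Psi$ vanishes at all of them. So (\ref{cr}) gives $\sum_w\tan\theta_w[u]_w=\sum_w[u^*]_w$, and the last sum telescopes to zero, since $u^*$ vanishes on both sides of an edge outside $W$. Thus $u(v)$ is a weighted mean of the values of $u$ at the neighbors of $v$ in $\G_{\Omega,\delta}$.

Let $\Lambda$ be the set of vertices joined to $b_0$ by a path in $\G_{\Omega,\delta}$ on which $u\ge0$. It contains a vertex with $|\phi_\delta(v)-1|\ge r$. Otherwise the maximum of $u$ over $\Lambda$ would spread from neighbor to neighbor and give $\Lambda=V$, whereas $V$ has vertices near $o$. The same holds with $u\le0$.

The interpolation of $u$ is monotone along each edge. Therefore, for $r_\delta<s<r$, the continuous function $\Re I\Psi$ has a zero on the arc $\gamma_s=\D\cap\{|z-1|=s\}$. This arc has length at most $\pi s$, so by the Cauchy--Schwarz inequality
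\[
\int_{\gamma_s}(\Re I\Psi)^2\le\pi^2s^2\int_{\gamma_s}|\nabla I\Psi|^2 .
\]
Dividing by $s^2$ and integrating gives the first inequality. In particular, the Dirichlet integral controls the $L^2$ norm of $\Re I\Psi$ on the fixed set $\D\cap\{r/2<|z-1|<r\}$. Since also $\Im I\Psi\in H_0^1$, the second inequality follows from Poincar\'e's.
\end{proof}

We say that a real edge function $c=c_\delta$ has \emph{order} $m$ if $|c(wb)|\le C\rho(b)^m$ for all edges, and $c(wb)=0$ whenever $|\phi_\delta(w)-1|<2r$.

\begin{lemma}\label{bound}
If $c$ has order $1$, then the operators $IT[c]:\Hd\to H^1$ are uniformly bounded. If $c_1,\dots,c_n$ have positive integer orders $m_1,\dots,m_n$, not all equal to $1$, with $\sum_jm_j\ge3$, then $\tr T[c_1]\cdots T[c_n]\to0$.
\end{lemma}

\begin{proof}
Let $c$ have order $1$ and let $\Psi=T[c]\Phi$. Then $|K\Psi(w)|\le C\delta\sum_{b\sim w}\rho(b)|\Phi(b)|$, and Lemmas \ref{energy} and \ref{root} give $\|I\Psi\|_{H^1}\le C\|\Phi\|$. Since $T[c]=\Pi J\,IT[c]$, it follows that $\|T[c]\|_3\le C$.

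Regard $\rho$ as a diagonal operator on $\Hd$. By (\ref{rho}), $\|\rho\|_3^3\le\pi\max\rho\to0$. We have $T[c_j]=T[c_j']\rho^{m_j-1}$, where $c'_j(wb)=c_j(wb)\rho(b)^{1-m_j}$ has order $1$. The product thus has at least three factors bounded in $\|\cdot\|_3$, one of which is $\rho$. Apply (\ref{holder}).
\end{proof}

\subsection{Weak convergence}

The limiting boundary conditions are expressed by the space
\[
\mathcal U=\big\{\Psi\in H^1:\ \Im\Psi\in H_0^1,\ \ \Re\Psi/|z-1|\in L^2\big\}.
\]
The operator $D$ is injective on $\mathcal U$. Indeed, if $D\Psi=0$, then $\Im\Psi$ is harmonic and in $H^1_0$, hence zero. So $\Psi$ is a real constant, which must vanish because $1/|z-1|\notin L^2$.

Let $\mathcal A$ be the set of smooth complex functions on $\overline\D$ that vanish near $1$. We say that an edge function $c$ \emph{approximates} $a\in\mathcal A$ if it has order $1$ and, uniformly on compact subsets of $\Omega$,
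\[
c(wb)=\Re\big[\,\overline{a^\sharp(b)}\,(b-w)\big]+o(\delta),\qquad\text{where } a^\sharp=\overline{\phi'}\cdot(a\circ\phi).
\]

\begin{lemma}\label{weak}
Let $c$ approximate $a$, and let $\Phi$ be continuous on $\overline\D$. Then $IT[c]\Pi\Phi$ converges weakly in $H^1$ to the unique $\Psi\in\mathcal U$ with $D\Psi=a\Phi$.
\end{lemma}

\begin{proof}
Put $\Phi_\delta=\Pi\Phi$ and $\Psi_\delta=T[c]\Phi_\delta$. By Lemma \ref{bound}, $I\Psi_\delta$ is bounded in $H^1$. Let $\Psi$ be a weak subsequential limit. The convergence is strong in $L^2$, and $\Psi\in\mathcal U$ by (\ref{hardy}). It remains to show that $D\Psi=a\Phi$.

The outward normal of $Q_b$ integrates to $-K(w,b)$ over the side shared with $Q_w$. For $b$ away from the boundary and $p\in\C$, the divergence theorem on $Q_b$ therefore gives
\[
\sum_wK(w,b)=0,\qquad \sum_wK(w,b)\Re\big[\overline p\,(b-w)\big]=2|Q_b|\,p=\tfrac12|\widehat Q_b|\,p .
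\]
Hence, for real $\chi\in C_0^\infty(\Omega)$,
\[
\sum_w\chi(w)K(w,b)=-\tfrac12|\widehat Q_b|\,D\chi(b)+o(\delta^2),\qquad
\sum_w\chi(w)K[c](w,b)=\tfrac12|\widehat Q_b|\,\chi(b)a^\sharp(b)+o(\delta^2).
\]
Write $\widehat\Psi_\delta=\sum_b\Psi_\delta(b)\mathbf 1_{\widehat Q_b}$, and similarly $\widehat\Phi_\delta$. On each face of the double graph, $\widehat\Psi_\delta$ equals the value of the interpolation at the corner inside that face. So it differs from the interpolation by $O(\delta)$ in $L^2_{\rm loc}(\Omega)$, and $\widehat\Psi_\delta\to\Psi\circ\phi$ in $L^2_{\rm loc}(\Omega)$. Also $\widehat\Phi_\delta\to\Phi\circ\phi$ locally uniformly. Summing the equation $K\Psi_\delta=K[c]\Phi_\delta$ against $\chi(w)$ and passing to the limit, we obtain
\[
-\int(\Psi\circ\phi)\,D\chi=\int\chi\,a^\sharp\,(\Phi\circ\phi).
\]
Since $D(\Psi\circ\phi)=\overline{\phi'}\cdot(D\Psi)\circ\phi$, this says that $D\Psi=a\Phi$.
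\end{proof}

\section{The conformally invariant limit}

The limiting problem in Lemma \ref{weak} is posed on $\D$ and involves neither $\Omega$ nor the lattice. In this section we solve it and compute the traces we need.

For $a\in\mathcal A$ and $\Phi\in L^2$, define
\[
T_a\Phi(z)=U(z)+\overline{U(1/\overline z)}-U(1)-\overline{U(1)},\qquad U(z)=\frac1{2\pi}\int_\D\frac{a(\zeta)\Phi(\zeta)}{z-\zeta}\,d^2\zeta .
\]
The Cauchy transform $\Phi\mapsto U$ is bounded from $L^2$ to $H^1_{\rm loc}(\C)$, and $DU=a\Phi$ in $\D$. Moreover, $U$ is holomorphic near $1$ and outside $\overline\D$, and vanishes at infinity. Thus $T_a:L^2\to H^1$ is bounded, and $T_a\Phi$ is real on $\partial\D$ and is $O(|z-1|)$ near $1$. So $T_a\Phi$ is the solution in $\mathcal U$ of $D\Psi=a\Phi$. From now on we view $T_a$ as an operator on $L^2$. Then $\|T_a\|_3<\infty$, and the complex-linear part of $T_a$ has the kernel
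\[
t_a(z,\zeta)=\frac{a(\zeta)}{2\pi}\Big(\frac1{z-\zeta}-\frac1{1-\zeta}\Big).
\]

Suppose that $c_j$ approximates $a_j$. By Lemmas \ref{bound} and \ref{weak} and the density of continuous functions, Lemma \ref{cont} applies to $R_{j,\delta}=IT[c_j]\Pi$. Since $\Pi JI$ is the identity, it gives
\begin{equation}\label{traces}
\tr T[c_1]\cdots T[c_k]\longrightarrow\tr T_{a_1}\cdots T_{a_k}\qquad(k\ge3).
\end{equation}

\begin{lemma}\label{compute}
Let $\alpha,\xi\in\mathcal A$ be real, with $\alpha\,d\xi=\alpha\,dy$, and put $a=\alpha D\xi=i\alpha$. Let $q\in C^\infty(\overline\D)$ solve $\Delta q=\alpha_x$ with $q=0$ on $\partial\D$. Then
\[
\tr T_a^k=0\quad(k\ge3),\qquad\quad \tr T_{D\alpha}T_{D\xi}T_a=\frac1\pi\int_\D|\nabla q|^2 .
\]
\end{lemma}

\begin{proof}
Let $g\in C^\infty(\overline\D)$ be real on $\partial\D$, with $Dg\in\mathcal A$, and let $a'\in\mathcal A$. The function $gT_{a'}\Phi-T_{a'}(g\Phi)$ lies in $\mathcal U$, and by the Leibniz rule $D$ maps it to $(Dg)\,T_{a'}\Phi$. Since $D$ is injective on $\mathcal U$,
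\begin{equation}\label{comm}
[g,T_{a'}]=T_{Dg}T_{a'} .
\end{equation}

The form $\alpha\,dy+(q_y+iq_x)\,dz$ is closed because $\Delta q=\alpha_x$, and its imaginary part is $dq$. Let $g$ be a primitive with $\Im g=q$. Then $Dg=a$, so $[g,T_a]=T_a^2$, and hence $[g,T_a^j]=jT_a^{j+1}$. Thus $(k-1)!\,T_a^k$ is the $(k-1)$-fold commutator of $g$ with $T_a$. Its complex-linear part has the kernel $(g(z)-g(\zeta))^{k-1}t_a(z,\zeta)$. For $k\ge3$ this kernel is continuous and vanishes on the diagonal, so $\tr T_a^k=0$ by (\ref{diag}).

Next, (\ref{comm}) gives $T_{D\alpha}T_{D\xi}=[\alpha,T_{D\xi}]=\alpha T_{D\xi}-T_a$, and then
\[
T_{D\alpha}T_{D\xi}T_a=\alpha[\xi,T_a]-[g,T_a].
\]
The complex-linear part of this operator has the kernel
\[
\big\{\alpha(z)\big(\xi(z)-\xi(\zeta)\big)-\big(g(z)-g(\zeta)\big)\big\}\,t_a(z,\zeta).
\]
Since $\alpha\,d\xi-dg=-(q_y+iq_x)\,dz$, the expression in braces is $-(q_y+iq_x)(z)\cdot(z-\zeta)+O(|z-\zeta|^2)$. The kernel is therefore continuous, with diagonal value $\frac1{2\pi}\alpha(q_x-iq_y)$. By (\ref{diag}), the trace is
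\[
\frac1\pi\int_\D\alpha q_x=-\frac1\pi\int_\D q\,\Delta q=\frac1\pi\int_\D|\nabla q|^2.\qedhere
\]
\end{proof}

\section{Height cumulants and Gaussian free field}

In this section we prove Theorem \ref{main}. Fix $\psi$, and let $\kappa_k$ be the $k$th cumulant of $\int h_\delta\psi$. Clearly $\kappa_1=0$.

The functions $\psi_\delta=(\psi\circ\phi_\delta^{-1})\,|(\phi_\delta^{-1})'|^2$ converge with all derivatives to $\psi_0=(\psi\circ\phi^{-1})\,|(\phi^{-1})'|^2$. Choose $r$ so that all of them are supported in $\{|z|\le1-4r\}$. Set
\[
\alpha_\delta(x+iy)=-\int_x^\infty\psi_\delta(s+iy)\,ds,
\]
and define $\alpha$ in the same way from $\psi_0$. Let $\xi$ be a smooth real function equal to $y$ for $x\le1-4r$ and to $0$ for $x\ge1-3r$. Then $\alpha$ and $\xi$ satisfy the hypotheses of Lemma \ref{compute}, with $\alpha_x=\psi_0$.

The form $\omega=\phi_\delta^*(\alpha_\delta\,d\xi)$ satisfies $d\omega=\psi\,dx\wedge dy$. Put $c(wb)=\int_w^b\omega$. By (\ref{rho}), $c$ has order $1$, and it approximates $a=\alpha D\xi$. By (\ref{kast}) and (\ref{stokes}), for $k\ge2$ the cumulant $\kappa_k$ is the $k$th derivative at $t=0$ of $\tr\log\big(1+\sum_{m\ge1}t^mT[c^m]/m!\big)$. That is,
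\begin{equation}\label{cum}
\kappa_k=\sum_{n=1}^k\frac{(-1)^{n-1}}{n}\sum_{\substack{m_1+\dots+m_n=k\\ m_j\ge1}}\frac{k!}{m_1!\cdots m_n!}\,\tr T[c^{m_1}]\cdots T[c^{m_n}].
\end{equation}

\begin{lemma}\label{high}
For $k\ge3$ we have $\kappa_k\to0$.
\end{lemma}

\begin{proof}
The function $c^m$ has order $m$, so the terms of (\ref{cum}) with $n<k$ tend to zero by Lemma \ref{bound}. The remaining term is a multiple of $\tr T[c]^k$, which tends to $\tr T_a^k=0$ by (\ref{traces}) and Lemma \ref{compute}.
\end{proof}

The variance $\kappa_2=\tr T[c^2]-\tr T[c]^2$ has too few factors for (\ref{traces}). Gauge invariance supplies a third.

\begin{lemma}\label{var}
We have $\kappa_2\to\frac1\pi\iint G_\Omega(z,z')\psi(z)\psi(z')$.
\end{lemma}

\begin{proof}
For a real function $\beta$ on $\D$, define the edge functions
\[
\beta^\bullet(wb)=\beta(\phi_\delta(b)),\qquad \beta^\circ(wb)=\beta(\phi_\delta(w)),\qquad \dd\beta=\beta^\bullet-\beta^\circ .
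\]
Let $\beta$ also denote multiplication by $\beta\circ\phi_\delta$ on black or on white vertices. For every edge function $c'$ we have $K[\beta^\bullet c']=K[c']\beta$ and $K[\beta^\circ c']=\beta K[c']$. Hence
\[
T[c']\,\beta=T[\beta^\bullet c'],\qquad T[\dd\beta]\,T[c']=(\beta-K^{-1}\beta K)K^{-1}K[c']=\beta T[c']-T[\beta^\circ c'].
\]
Applying the second identity twice, we get
\[
T[\dd\alpha_\delta]\,T[\dd\xi]\,T[c]=\alpha_\delta\xi\,T[c]-\alpha_\delta T[\xi^\circ c]-T[\alpha_\delta^\circ\,\dd\xi]\,T[c].
\]
Taking traces and using the first identity, we get
\begin{equation}\label{ward}
\tr T[\dd\alpha_\delta]\,T[\dd\xi]\,T[c]=\tr T[(\alpha_\delta^\bullet\,\dd\xi)\,c]-\tr T[\alpha_\delta^\circ\,\dd\xi]\,T[c].
\end{equation}

By (\ref{rho}), both $\alpha_\delta^\bullet\,\dd\xi-c$ and $\alpha_\delta^\circ\,\dd\xi-c$ have order $2$. By Lemma \ref{bound}, the right side of (\ref{ward}) is therefore $\kappa_2+o(1)$. On the left side, $\dd\alpha_\delta$ and $\dd\xi$ approximate $D\alpha$ and $D\xi$. By (\ref{traces}) and Lemma \ref{compute}, the left side tends to
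\[
\frac1\pi\int_\D|\nabla q|^2=\frac1\pi\iint G_\D(z,z')\psi_0(z)\psi_0(z')=\frac1\pi\iint G_\Omega(z,z')\psi(z)\psi(z').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{high} and \ref{var}, all moments of $\int h_\delta\psi$ converge to those of the Gaussian variable $\pi^{-1/2}\mathcal F(\psi)$. This implies convergence in distribution.

The sum over faces differs from the integral by at most $C\int_\Omega\delta|h_\delta|$. The height changes by at most $1$ across an edge, so $|h_\delta(z)-h_\delta(z')|\le C(1+|z-z'|/\delta)$. Since $h_\delta=0$ outside $P_\delta$, we have $\delta|h_\delta|\le C$ on $\Omega$. Given $z\in\Omega$, let $\chi\in C_0^\infty(\Omega)$ be a probability density supported within distance $\epsilon$ of $z$. Then
\[
\delta|h_\delta(z)|\le\delta\Big|\int h_\delta\chi\Big|+C(\delta+\epsilon).
\]
The variance of $\int h_\delta\chi$ is bounded by Lemma \ref{var}, and $\epsilon$ is arbitrary, so $\delta\,\E|h_\delta(z)|\to0$. By bounded convergence, the difference between the sum and the integral tends to zero in $L^1$. Being bounded, it tends to zero in every $L^p$ with $p<\infty$. This completes the proof.
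\end{proof}

\end{document}
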